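\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{axiom}{Axiom}

\newcommand{\catB}{\mathbf{B}}
\newcommand{\catC}{\mathbf{C}}
\newcommand{\Test}{\mathbf{Test}}
\newcommand{\ParTest}{\mathbf{ParTest}}
\newcommand{\Events}{\mathbf{Event}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\total}{\mathrm{total}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathord{\triangleright}}
\providecommand{\bigovee}{\mathop{\vcenter{\hbox{\Large$\ovee$}}}}

\begin{document}

\begin{center}
{\LARGE\textbf{Operational-Probabilistic Theories as Categories}}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

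\begin{abstract}
Tull showed that operational theories with control and direct sums are equivalent to operational categories. He asked which categorical properties would make such a theory operational-probabilistic, with real probabilities, closed sets of transformations and finite-dimensional state spaces. We answer this with four independent axioms, which together are necessary and sufficient and which mention no order, topology or real numbers. The key step is a dichotomy: a simple monoidal operational category either has real probabilities or is linear over a field. Equational compactness then leaves only $[0,1]$, $\{0,1\}$ and the finite fields as possible scalars.
\end{abstract}

\section{Introduction}

Reconstructions of quantum theory usually start from a general framework of systems, tests and outcome probabilities. A widely used one is that of the \emph{operational-probabilistic theories} (OPTs) of Chiribella, D'Ariano and Perinotti \cite{CDP10,CDP11}. Its compositional part is a symmetric monoidal category, as in categorical quantum mechanics \cite{AC}. The rest is supplied from outside: a specification of tests, an identification of scalars with real probabilities, and assumptions of separation, closure and finite dimension.

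Tull \cite{Tull} absorbed the first of these into the category. Drawing on effectus theory \cite{Jacobs,CJWW}, he introduced \emph{operational theories with control} (OTCs), and proved that those with direct sums are equivalent to \emph{operational categories}, whose coproducts encode the tests. The correspondence is developed further in \cite{TullThesis,ChoThesis}. However, an OTC is far more general than a causal OPT. Its scalars may be the integers, for instance, and it carries no topology. Tull therefore asked for categorical properties that would restore the missing assumptions \cite[Section 8]{Tull}.

The best partial answer we know of concerns the scalars. Cho, Westerbaan and van de Wetering \cite{CWW}, building on \cite{WWW}, showed that a non-trivial $\sigma$-effectus with normalisation has scalars $\{0,1\}$ or $[0,1]$. Their result starts from scalars that are already ordered and countably additive. It also requires countable coproducts, which no finite-dimensional theory has.

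Here we answer the question by sharpening Tull's monoidal equivalence to one whose operational side consists exactly of the causal OPTs. Two conditions do most of the work. A category is \emph{simple} when it has no proper non-trivial quotient, and \emph{compact} when every finitely solvable system of circuit equations is solvable. We assume neither positivity nor the other effectus axioms, and we do not assume normalisation or local tomography.

Section~\ref{sec:framework} recalls the two frameworks, and Section~\ref{sec:axioms} states our axioms. Section~\ref{sec:simple} proves our first main result, Theorem~\ref{thm:dichotomy}: a simple category is either probabilistic or linear over a field. The real numbers enter here through Ostrowski's theorem. Section~\ref{sec:compact} determines what compactness means operationally. In Section~\ref{sec:equivalence} we combine these into the characterisation, Theorem~\ref{thm:main}, and the resulting equivalence, Corollary~\ref{cor:equivalence}. For a monoidal OTC $\Theta$, with or without direct sums, the results are as follows.

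\begin{center}
\small
\begin{tabular}{l c l}
The category of tests of $\Theta$ is & & The theory $\Theta$ is\\ \hline
simple & $\Rightarrow$ & separated, and probabilistic or linear\\
simple and classically compact & $\Leftrightarrow$ & separated, with scalars $[0,1]$, $\{0,1\}$ or $\mathbb F_q$\\
simple and compact & $\Leftrightarrow$ & also closed and totally bounded\\
also finitely tomographic and non-linear & $\Leftrightarrow$ & an OPT
\end{tabular}
\end{center}

\noindent Section~\ref{sec:effectus} specialises to effectuses, and shows that every non-trivial positive monoidal theory has a quotient with real probabilities.

\paragraph*{Notation.} All theories and categories are small and monoidal, and we suppress coherence isomorphisms. We write $\top$ for discarding, $\ovee$ for coarse-graining, and $\kappa_i$, $[f,g]$, $\triangledown$ for coprojections, cotuples and codiagonals. Braces $\{f_x\}$ denote indexed families, so repetitions are allowed. The monoid of scalars is $M$. Rings are commutative and unital. Our use of `compact' is unrelated to compact closure.

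\section{Operational Theories and Categories}\label{sec:framework}

\subsection{The framework}

Everything in this subsection is from \cite{Tull}. An \emph{OTC} $\Theta$ has a symmetric monoidal category $\Events_\Theta$ of \emph{events}, and a collection of finite families $\{f_x\colon A\to B_x\}$ called \emph{tests}. Events of the forms $I\to A$, $A\to I$ and $I\to I$ are \emph{states}, \emph{effects} and \emph{scalars}. A subfamily of a test is a \emph{partial test}. Parallel events forming a partial test are \emph{compatible}, and each compatible pair has a \emph{coarse-graining} $f\ovee g$. The following are required.
\begin{itemize}
\item Tests are closed under $\otimes$ and under \emph{control}: given a test $\{f_x\}$ and a test $\{g_{xy}\}_y$ on each $B_x$, the family $\{g_{xy}\circ f_x\}$ is a test. Every event lies in some test, and $\{\id_A\}$ and $\{\lambda_I\}$ are tests.
\item Merging two parallel members of a test by $\ovee$ gives a test. The operation $\ovee$ is commutative, is associative on compatible triples, and is preserved by $\circ$ and $\otimes$ in each argument.
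\item There are zero events, absorbing for $\circ$ and $\otimes$ and neutral for $\ovee$, which may be added to or removed from any test.
\item Each effect $e$ has a unique complement $e^\bot$ such that $\{e,e^\bot\}$ is a test.
\end{itemize}
Control and merging then apply to partial tests too. Merging cannot in general be undone: compatibility of $\{f,g\}$ and of $\{f\ovee g,h\}$ need not make $\{f,g,h\}$ compatible.

Each system has a unique effect $\top_A$ forming a test on its own. Scalars commute, and $\top_I=\id_I=1$. We often use two further facts \cite[Lemma 3]{Tull}. First, a partial test $\{f_x\}$ becomes a test on adding the effect $(\bigovee_x\top\circ f_x)^\bot$, and it is already a test iff $\bigovee_x\top\circ f_x=\top$. Second, effects satisfy \emph{cancellation}: $a\ovee b=a\ovee c$ implies $b=c$.

An \emph{operational category in partial form} is a symmetric monoidal category $\catC$ with a zero object, finite coproducts over which $\otimes$ distributes, and arrows $\top_A\colon A\to I$, such that:
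\begin{enumerate}[1)]
\item $\top_I=\id$, $\top_{A+B}=[\top_A,\top_B]$ and $\top_{A\otimes B}=\top_A\otimes\top_B$;
\item the projections $\pr_1=[\id,0]$ and $\pr_2=[0,\id]$ out of each $A+A$ are jointly monic;
\item each $f\colon A\to B$ equals $\pr_1\circ g$ for a unique $g\colon A\to B+I$ that is \emph{total}, meaning $\top\circ g=\top$.
\end{enumerate}
A \emph{morphism} of such categories is a strong symmetric monoidal functor preserving finite coproducts and discarding.

The total arrows form an operational category \emph{in total form}, $\catB=\catC_\total$, in which $I$ is a terminal object $1$. These categories have an intrinsic definition \cite[Definition 4]{Tull}, and their morphisms are the strong symmetric monoidal functors preserving finite coproducts. One recovers $\catC$ as the category $\Par(\catB)$ whose arrows $A\to B$ are the arrows $A\to B+1$ of $\catB$.

We regard $\catC$ itself as an OTC. Its partial tests are the families $\{\pr_x\circ f\}$ for $f\colon A\to\coprod_x B_x$, with total $f$ giving the tests. When all $B_x$ agree, the coarse-graining is $\triangledown\circ f$. Thus a partial test is a single event into a \emph{direct sum} of systems, and we have \cite[Lemma 13]{Tull}
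\begin{equation}\label{eq:sum}
\id_{\coprod_x B_x}=\bigovee_x\kappa_x\circ\pr_x .
\end{equation}

\begin{theorem}[{Tull \cite[Theorems 18 and 27]{Tull}}]\label{thm:Tull}
These constructions give equivalences between the categories of OTCs with direct sums, of operational categories in partial form, and of operational categories in total form.
\end{theorem}

Any OTC $\Theta$ has an operational category in partial form $\ParTest(\Theta)$. Its objects are finite families of systems, and its arrows are matrices of events whose columns are partial tests. Regarded as an OTC, it is the direct sum completion $\Theta^+$. Its total form is the \emph{category of tests} $\Test(\Theta)$.

\subsection{Probabilistic theories}

We next make precise the assumptions listed in \cite[Section 8]{Tull}. A \emph{context} $c$ for events $A\to B$ consists of a system $C$, a state $\omega$ of $A\otimes C$ and an effect $e$ on $B\otimes C$. It assigns to $f\colon A\to B$ the scalar
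\[
c[f]=e\circ(f\otimes\id_C)\circ\omega .
\]
A theory is \emph{separated} when events that agree in every context are equal. Evaluating a state in a context amounts to composing it with a fixed effect, and dually for effects. For a scalar $a$ we have $c[a]=a\,c[1]$.

\begin{definition}
A \emph{valuation} in a ring $K$ is a map $v\colon M\to K$ with $v(1)=1$, $v(ab)=v(a)v(b)$, and $v(a\ovee b)=v(a)+v(b)$ for compatible $a,b$. A \emph{probability valuation} is a real valuation with image in $[0,1]$. A theory
\begin{itemize}
\item is \emph{probabilistic} if it has an injective probability valuation;
\item is \emph{linear over a field} $K$ if it has a bijective valuation in $K$ and every finite family of scalars is a partial test;
\item has \emph{standard scalars} if either it is linear over a finite field, or it has an injective probability valuation with image $\{0,1\}$ or $[0,1]$ for which every finite family of scalars with sum $1$ is a test.
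\end{itemize}
\end{definition}

Given an injective valuation, we identify scalars with their values. Call a theory \emph{numerical} if it is separated, and either probabilistic or linear over a finite field, with a chosen valuation. In the first case let $\Omega=[0,1]$. In the second let $\Omega$ be the field, with $|a|=1$ for $a\neq0$. Either way $|a-b|$ makes $\Omega$ a compact metric space.

The maps $f\mapsto c[f]$ embed the events of each type in a power of $\Omega$, giving them the Hausdorff \emph{pointwise topology}. The states of each system also carry the metric
\[
d(\omega,\omega')=\sup_e|e\circ\omega-e\circ\omega'| .
\]

\begin{definition}
A numerical theory is \emph{closed} if the tests of each type $\{A\to B_x\}_{x\in X}$ form a closed subset of the corresponding power of $\Omega$, or equivalently a compact one. It is \emph{totally bounded} if the states of each system are totally bounded under $d$. A probabilistic theory is \emph{finite-dimensional} if, for each $A$, the functions $e\mapsto e\circ\omega$ given by the states $\omega$ of $A$ span a finite-dimensional real vector space $V_A$.

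An \emph{OPT} is an OTC that is separated, probabilistic, closed and finite-dimensional.
\end{definition}

Our OPTs are therefore causal and have control. In \cite{Tull} closure is phrased for single events. By the next lemma, proved in Appendix~\ref{app}, this agrees with our definition when direct sums are present.

\begin{lemma}\label{lem:plus}
A numerical theory with direct sums is closed iff all its homsets are compact. Any OTC $\Theta$ has the same scalars and tests of scalars as $\Theta^+$. It is separated, closed, totally bounded or finite-dimensional iff $\Theta^+$ is.
\end{lemma}

\section{Categorical Axioms}\label{sec:axioms}

Let $\catC$ be an operational category in partial form. It is \emph{trivial} if $0=1$ in $M$, in which case all its arrows are zero.

\begin{axiom}[Simplicity]\label{ax:simple}
$\catC$ is non-trivial, and every morphism from $\catC$ to a non-trivial operational category is faithful.
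\end{axiom}

This says that no two events can be identified without collapsing the whole theory.

For the next axiom, take any set of \emph{unknown} arrows, each with a prescribed source and target. A \emph{circuit} is a well-typed finite expression built from unknowns and arrows of $\catC$ using $\circ$, $\otimes$ and $[-,-]$. A \emph{circuit equation} equates two parallel circuits.

\begin{axiom}[Compactness]\label{ax:compact}
A set of circuit equations has a solution in $\catC$ whenever each of its finite subsets does.
\end{axiom}

Thus a specification of devices which cannot be met already fails on finitely many of its requirements. This is the equational compactness of Mycielski and W\k{e}glorz \cite{Mycielski,Weglorz}, applied to $\catC$ as a many-sorted algebra. We also use a weaker form. The \emph{classical part} of $\catC$ is the full subcategory of objects isomorphic to some $n=I+\dots+I$, and $\catC$ is \emph{classically compact} if its classical part is compact.

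A condition $b=a\ovee t$ on scalar circuits can be expressed by circuit equations: take a fresh unknown $z\colon I\to I+I$ and require $\pr_1\circ z=a$, $\pr_2\circ z=t$ and $\triangledown\circ z=b$. The same then holds for
\[
a\preceq b\quad:\Longleftrightarrow\quad b=a\ovee t\ \text{ for some scalar }t .
\]
We use such conditions freely when applying compactness.

\begin{axiom}[Finite tomography]\label{ax:tomography}
Each object has finitely many effects $e_1,\dots,e_n$ such that states with $e_i\circ\omega=e_i\circ\omega'$ for all $i$ are equal.
\end{axiom}

This is a familiar assumption, see for example \cite{Wetering19}. The effects on a composite need not be products, so it does not impose local tomography.

\begin{axiom}[Non-linearity]\label{ax:nonlinear}
The projections $\pr_1,\pr_2\colon I+I\to I$ do not form a product.
\end{axiom}

Each axiom can also be read in a category $\catB$ in total form. There non-triviality means $\kappa_1\neq\kappa_2\colon1\to1+1$, and Axioms~\ref{ax:simple} and~\ref{ax:compact} are otherwise unchanged. Axiom~\ref{ax:tomography} asks for finitely many arrows $A\to1+1$ distinguishing the arrows $1\to A$. Axiom~\ref{ax:nonlinear} concerns the pair $[\kappa_1,\kappa_2,\kappa_2],[\kappa_2,\kappa_1,\kappa_2]\colon1+1+1\to1+1$. In Appendix~\ref{app} we check that the two readings agree.

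\begin{lemma}\label{lem:forms}
Each of Axioms~\ref{ax:simple}--\ref{ax:nonlinear}, and classical compactness, holds in $\catB$ iff it holds in $\Par(\catB)$.
\end{lemma}

\section{Simple Operational Categories}\label{sec:simple}

Throughout this section and the next, $\catC$ is an operational category in partial form.

\subsection{Quotients by valuations}

We first extend the quotient by operational equivalence of \cite{Chiribella14} and \cite[Theorem 20]{Tull} to arbitrary valuations.

\begin{lemma}\label{lem:quotient}
Let $v$ be a valuation in a non-zero ring, and write $f\sim g$ when $v(c[f])=v(c[g])$ for all contexts $c$. Then $\catC/{\sim}$ is a non-trivial separated operational category in partial form, and the quotient functor is a morphism. Scalars satisfy $a\sim b$ iff $v(a)=v(b)$. In particular, if $\catC$ is simple then it is separated and $v$ is injective.
\end{lemma}
\begin{proof}
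Composing or tensoring with a fixed arrow can be absorbed into a context, so $\sim$ is a congruence for $\circ$ and $\otimes$. The claim about scalars follows from $c[a]=a\,c[1]$, and gives non-triviality and separation of the quotient.

Each map $v(c[-])$ takes $\ovee$ to $+$. By \eqref{eq:sum},
\[
[f,g]=(f\circ\pr_1)\ovee(g\circ\pr_2),\qquad h=(\kappa_1\circ\pr_1\circ h)\ovee(\kappa_2\circ\pr_2\circ h).
\]
The first equation shows that cotupling respects $\sim$, so that coproducts descend to the quotient. The second shows that the projections stay jointly monic. The zero object, distributivity, the equations for $\top$ and the existence of total extensions descend directly.

It remains to see that total extensions are unique. Suppose that $g\colon A\to B+I$ has $\top\circ g\sim\top$. Since $\top_{B+I}=(\top_B\circ\pr_1)\ovee\pr_2$, every state $\omega$ of $A$ satisfies
\[
v(\pr_2\circ g\circ\omega)=v(\top\circ\omega)-v(\top\circ\pr_1\circ g\circ\omega).
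\]
So the class of $\pr_1\circ g$ determines that of the effect $\pr_2\circ g$, and hence that of $g$.

If $\catC$ is simple, the quotient functor is faithful, so $\sim$ is equality.
\end{proof}

\begin{lemma}\label{lem:standardsimple}
If $\catC$ is separated and has standard scalars, then it is simple.
\end{lemma}
\begin{proof}
Let $F$ be a morphism out of $\catC$ that is not faithful. If $F(f)=F(g)$ then $F(c[f])=F(c[g])$ for all $c$, so by separation $F$ identifies two distinct scalars $a,b$. After swapping them if necessary, $b=a\ovee t$ with $t\neq0$. As $F$ preserves $0$ and $\ovee$, cancellation gives $F(t)=0$.

Now $1$ is a coarse-graining of multiples of $t$. In a field or in $\{0,1\}$ it is $t\,t^{-1}$, and in $[0,1]$ it is the sum of $n$ copies of $t\cdot\frac1{nt}$ for any $n\geq1/t$. Hence $F(1)=0$ and the target is trivial.
\end{proof}

\subsection{The ring of scalars}

To use Lemma~\ref{lem:quotient} we need valuations. Let $\mathbb Z[M]$ be the monoid ring, with basis elements $\langle a\rangle$. The elements $\langle a\ovee b\rangle-\langle a\rangle-\langle b\rangle$, for compatible $a,b$, generate an additive subgroup. It is an ideal, since multiplication preserves $\ovee$. Write $R$ for the quotient ring and $u\colon M\to R$ for the resulting valuation.

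It is not evident that $R\neq0$, because a calculation in $R$ may pass through sums that do not exist in $M$. We deal with this by scaling the whole calculation down. Call a scalar $\varepsilon$ \emph{doublable} if $\{\varepsilon,\varepsilon\}$ is a partial test. Whenever $a,b$ are compatible, $ab$ is doublable, since $\{ab,ba\}$ is a partial test by control. This is von Neumann's method for extracting equally likely outcomes from a biased coin \cite{vN}.

\begin{lemma}[Scaling]\label{lem:scaling}
Let $\varepsilon$ be doublable.
\begin{enumerate}[i)]
\item For any scalars $a_1,\dots,a_n$ with $n\leq2^k$, the family $\{\varepsilon^ka_i\}$ is a partial test.
\item If $\sum_iu(a_i)=\sum_ju(b_j)$, then $\bigovee_i\varepsilon^ka_i=\bigovee_j\varepsilon^kb_j$ for all large $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) By control, $2^k$ copies of $\varepsilon^k$ form a partial test. Keep $n$ of them, and follow the $i$th by $a_i$.

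ii) There are finitely many compatible pairs $p_s,q_s$ such that, in $\mathbb Z[M]$,
\[
\sum_i\langle a_i\rangle-\sum_j\langle b_j\rangle=\sum_s\pm\big(\langle p_s\ovee q_s\rangle-\langle p_s\rangle-\langle q_s\rangle\big).
\]
Moving the negative terms across gives two lists of scalars that agree up to order. One contains the $a_i$ and the other the $b_j$. For each $s$, one list also contains the pair $p_s,q_s$, and the other contains $p_s\ovee q_s$.

Let $2^k$ be at least the length of the lists. Multiplied by $\varepsilon^k$, they become partial tests by i), with the same coarse-graining. Merging each pair first, we find
\[
\Big(\bigovee_i\varepsilon^ka_i\Big)\ovee z=\Big(\bigovee_j\varepsilon^kb_j\Big)\ovee z,\qquad\text{where } z=\bigovee_s\varepsilon^k(p_s\ovee q_s).
\]
Now cancel $z$.
\end{proof}

Scaling gives no information when $\varepsilon$ is nilpotent, but that case can be handled directly.

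\begin{lemma}\label{lem:boolean}
If $\catC$ is non-trivial and every doublable scalar is nilpotent, then there is a probability valuation with image $\{0,1\}$.
\end{lemma}
\begin{proof}
By Zorn's lemma, choose a submonoid $P\subseteq M$ maximal among those not containing $0$. By maximality, $a\notin P$ iff $pa^k=0$ for some $p\in P$ and $k\geq1$. It follows that the indicator function of $P$ is multiplicative. To see that it is additive, let $a,b$ be compatible and put $s=a\ovee b$.

The scalars $a,b$ cannot both lie in $P$, since $ab$ is doublable and so nilpotent.

Suppose neither lies in $P$, and choose $p\in P$ and $k$ with $pa^k=pb^k=0$. The scalar $s^{2k}$ is the coarse-graining of the partial test of all words of length $2k$ in $a,b$. Each word is annihilated by $p$, so $ps^{2k}=0$ and $s\notin P$.

Suppose finally that exactly one lies in $P$, say $a$. As $\{a,b,s^\bot\}$ is a test, $a$ and $s^\bot$ are compatible, so $s^\bot\notin P$. If also $s\notin P$, the previous paragraph would give $1=s\ovee s^\bot\notin P$. Hence $s\in P$.
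\end{proof}

\subsection{Real probabilities}

The following observation is the source of positivity in our results.

\begin{lemma}\label{lem:complex}
A valuation $v\colon M\to\mathbb C$ with bounded image is a probability valuation.
\end{lemma}
\begin{proof}
Suppose $|v|\leq N$, and let $z=v(a)$. Repeating the test $\{a,a^\bot\}$ $k$ times gives a test whose values $z_w$ satisfy $\sum_w|z_w|=(|z|+|1-z|)^k$. The sum of any subfamily of the $z_w$ is a value of $v$. Splitting the family by the sign of the real part gives $\sum_w|\mathrm{Re}\,z_w|\leq2N$, and likewise for the imaginary part. Hence $(|z|+|1-z|)^k\leq4N$ for all $k$. So $|z|+|1-z|\leq1$, which means $z\in[0,1]$.
\end{proof}

To find such a valuation we use two classical theorems.
\begin{itemize}
\item \emph{The spectral radius formula} \cite[Theorem 1.3.1]{Berkovich}. Let $R$ be a non-zero ring, complete under a submultiplicative norm $\ell$ with $\ell(1)=1$. Then $\lim_k\ell(x^k)^{1/k}$ is the maximum of $\|x\|$ over the multiplicative seminorms $\|\cdot\|\leq\ell$ on $R$. Norms and seminorms here need only satisfy the ordinary triangle inequality.
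\item \emph{Ostrowski's theorem} \cite[Theorem II.4.2]{Neukirch}, applied to the completion. If an absolute value $\|\cdot\|$ on a field is not ultrametric, then $\|y\|=|\sigma(y)|^\alpha$ for some embedding $\sigma$ of the field in $\mathbb C$ and some $\alpha>0$.
\end{itemize}
For $x$ in our ring $R$, let $\ell(x)$ be the least $n\geq0$ such that $x=\sum_{i=1}^n\pm u(a_i)$ for some scalars $a_i$.

\begin{lemma}\label{lem:growth}
Suppose that $\catC$ is non-trivial and has no probability valuation. Then:
\begin{enumerate}[i)]
\item there is a doublable scalar $\varepsilon$ that is not nilpotent, and $R\neq0$;
\item $\ell(x^k)/2^k\to0$ for every $x\in R$;
\item $-1$ is a finite sum of elements of $u(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Lemma~\ref{lem:boolean} provides $\varepsilon$. If $u(1)=u(0)$, scaling would give $\varepsilon^k=0$ for large $k$.

ii) The function $\ell$ vanishes only at $0$, is invariant under negation, is subadditive and submultiplicative, and has $\ell(1)=1$. As it is integer-valued, $R$ is complete under it. By the spectral radius formula, it suffices to show that every multiplicative seminorm $\|\cdot\|\leq\ell$ is bounded by $1$.

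The kernel of such a seminorm is a prime ideal $\mathfrak p$, and it induces an absolute value on the fraction field of $R/\mathfrak p$. We have $\|u(a)\|\leq\ell(u(a))\leq1$ for every scalar $a$. If the absolute value were not ultrametric, Ostrowski's theorem would give a complex valuation bounded by $1$. By Lemma~\ref{lem:complex} this would be a probability valuation. So the absolute value is ultrametric. Since $u(M)$ generates $R$ additively, $\|x\|\leq1$ for all $x\in R$.

iii) Apply ii) to $x=2$. For some $k$ we get $2^k=\sum_{i=1}^ru(a_i)-\sum_ju(b_j)$ with $r<2^k$. Substituting $u(a_i)=1-u(a_i^\bot)$ gives
\[
-1=(2^k-r-1)\,u(1)+\sum_iu(a_i^\bot)+\sum_ju(b_j).\qedhere
\]
\end{proof}

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $\catC$ be simple. Then it is separated, and exactly one of the following holds:
\begin{enumerate}[i)]
\item $\catC$ is probabilistic and satisfies Axiom~\ref{ax:nonlinear};
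\item $\catC$ is linear over a field, and the projections $\pr_i$ make all its finite coproducts into products.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose there is a probability valuation. By Lemma~\ref{lem:quotient} it is injective and $\catC$ is separated. The pair $\{1,1\}$ is not compatible, since its coarse-graining would have value $2$. So $I+I$ is not a product, and i) holds.

Suppose there is none, and take $\varepsilon$ from Lemma~\ref{lem:growth}. Since $R\neq0$, Lemma~\ref{lem:quotient} shows that $\catC$ is separated, and that $M\to R\to R/J$ is injective for every proper ideal $J$. In particular $u$ is injective. Moreover $u(a)$ is a unit whenever $a\neq0$, as otherwise we could take $J=(u(a))$. Let $y=u(\varepsilon)^{-1}$.

Write $-1$ as a sum of $m\geq1$ elements of $u(M)$. Then each $x\in R$ is a sum of at most $m\,\ell(x)$ elements of $u(M)$, with no signs. Let $x_1,\dots,x_n\in R$ be arbitrary. By Lemma~\ref{lem:growth}~ii), for large $k$,
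\[
\sum_im\,\ell(x_iy^k)\ \leq\ m\,\ell(y^k)\sum_i\ell(x_i)\ \leq\ 2^k .
\]
So we can write $x_iy^k=\sum_ju(a_{ij})$ using at most $2^k$ scalars $a_{ij}$ in all. By scaling, $\{\varepsilon^ka_{ij}\}$ is a partial test. Merging over $j$ gives a partial test $\{b_i\}$ with
\[
u(b_i)=u(\varepsilon)^k\,x_iy^k=x_i .
\]
Thus $u$ is bijective, every finite family of scalars is a partial test, and every non-zero element of $R$ is a unit. That is, $\catC$ is linear over the field $R$.

Tensoring the partial test $\{1,\dots,1\}$ with $\id_A$ and using control shows that every finite family of events out of $A$ is a partial test. With joint monicity, this makes the projections a product. So ii) holds and Axiom~\ref{ax:nonlinear} fails.
\end{proof}

\section{Compact Operational Categories}\label{sec:compact}

\subsection{Standard scalars}

Simplicity allows, for example, the rational probabilities or any field. Compactness cuts the list down. The coin-tossing below adapts the argument of \cite{CDP10} that a closed non-deterministic theory is convex.

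\begin{lemma}\label{lem:standard}
If $\catC$ is classically compact, and is either probabilistic or linear over a field, then it has standard scalars, with respect to the given valuation.
\end{lemma}
\begin{proof}
Suppose $\catC$ is linear over $K$. Take scalar unknowns $x,t_a,y_a$ and the conditions $x=a\ovee t_a$ and $t_ay_a=1$, for $a\in K$. Those indexed by $a$ can be met iff $x\neq a$. If $K$ were infinite, the system would be finitely solvable but not solvable.

Suppose $\catC$ is probabilistic. If $M=\{0,1\}$ there is nothing to prove, so let $p$ be a scalar with $0<p<1$. Let $T_k$ be the test obtained by repeating $\{p,p^\bot\}$ $k$ times, with outcomes in lexicographic order. Let $S_k$ be the set of coarse-grainings of initial segments of $T_k$, including $0$ and $1$. Then $S_k\subseteq S_{k+1}$, and $S=\bigcup_kS_k$ is dense in $[0,1]$, since the gaps in $S_k$ are at most $\max(p,1-p)^k$.

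Any $s_1\leq\dots\leq s_n=1$ in $S_k$ are the successive partial sums of an $n$-outcome test, obtained by merging consecutive blocks of $T_k$. In particular, $s\leq s'$ implies $s\preceq s'$ for $s,s'\in S$.

Let $(r_1,\dots,r_n)$ be any real probability distribution, with partial sums $\rho_j$. Take an unknown $x\colon I\to n$, and let $x_j$ be the circuit $[1,\dots,1,0,\dots,0]\circ x$ with $j$ ones. For all $j$ and all $s\in S$ impose
\[
s\preceq x_j\ \text{ if }s\leq\rho_j,\qquad\qquad x_j\preceq s\ \text{ if }\rho_j\leq s .
\]
Finitely many of these conditions involve only elements of a single $S_k$. They are met by the test whose $j$th partial sum is the largest element of $S_k$ not exceeding $\rho_j$. So the whole system has a solution, and by density it has $x_j=\rho_j$ for all $j$. This is a test with values $r_1,\dots,r_n$. Hence $M=[0,1]$, and every distribution is a test.
\end{proof}

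\subsection{Closure and total boundedness}

\begin{theorem}\label{thm:compact}
Let $\catC$ be numerical. Then it is compact iff it is closed and totally bounded.
\end{theorem}
\begin{proof}
Suppose first that $\catC$ is compact. It has standard scalars by Lemma~\ref{lem:standard}.

\emph{Closure.} Let $(\phi_c)_c$ be a point in the closure of $\catC(A,B)$, so that each $\phi_c$ is a scalar. Take an unknown $x\colon A\to B$. If $M$ is finite, impose $c[x]=\phi_c$ for all $c$. If $M=[0,1]$, where $\preceq$ is the usual order, impose
\[
\max(0,\phi_c-\tfrac1n)\preceq c[x]\preceq\min(1,\phi_c+\tfrac1n)
\]
for all $c$ and $n\geq1$. The system is finitely solvable by the definition of the pointwise topology, and a solution has $c[x]=\phi_c$ for all $c$. So $\catC$ is closed, by Lemma~\ref{lem:plus}.

\emph{Total boundedness.} Suppose it fails for $A$. Then there are $0<\eta<1$ and states $\omega_1,\omega_2,\dots$ of $A$ with $d(\omega_m,\omega_n)>\eta$ for $m\neq n$. Let $\theta$ be the scalar $\eta$ if $M=[0,1]$, and $1$ otherwise. Define
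\[
a\sqsubset b\quad:\Longleftrightarrow\quad b=a\ovee t\ \text{ and }\ ty=\theta\ \text{ for some scalars }t,y .
\]
This is expressible by circuit equations and implies $a\neq b$. For each kind of standard scalars, $|a-b|>\eta$ implies $a\sqsubset b$ or $b\sqsubset a$.

So for each $m<n$ some effect $e$ has $e\circ\omega_m\sqsubset e\circ\omega_n$ or the reverse. By Ramsey's theorem, the same alternative holds throughout an infinite subsequence. Reading a finite part of it forwards or backwards, we obtain for every $N$ states $\sigma_1,\dots,\sigma_N$ and effects $e_{mn}$ with $e_{mn}\circ\sigma_m\sqsubset e_{mn}\circ\sigma_n$ for $m<n$.

Let $\Lambda$ be a linearly ordered set of cardinality greater than that of $\catC(I,A)$. Take unknown states $x_\alpha$ and effects $y_{\alpha\beta}$, and impose
\[
y_{\alpha\beta}\circ x_\alpha\sqsubset y_{\alpha\beta}\circ x_\beta\qquad(\alpha<\beta\text{ in }\Lambda).
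\]
We have just shown that this system is finitely solvable. In a solution the $x_\alpha$ would all be distinct, which is impossible.

\medskip
Conversely, suppose $\catC$ is closed and totally bounded, so that its homsets are compact Hausdorff. We show that the operations forming circuits are jointly continuous.

We claim that if a net of states has $e\circ\sigma_i\to e\circ\sigma$ for every effect $e$, then $d(\sigma_i,\sigma)\to0$. Given $\eta>0$, choose a finite set $D$ of states such that every state is within $\eta$ of one in $D$. As $\Omega^D$ is totally bounded, there are effects $e_1,\dots,e_r$ such that every effect is within $\eta$ of some $e_j$ on $D$, and hence within $3\eta$ of it on all states. Therefore
\[
d(\sigma_i,\sigma)\leq6\eta+\max_j|e_j\circ\sigma_i-e_j\circ\sigma|,
\]
which proves the claim.

Now let $f_i\to f$ and $g_i\to g$, and let $c=(C,\omega,e)$ be a context for $g\circ f$. The claim applies to $\sigma_i=(f_i\otimes\id_C)\circ\omega$ and $\sigma=(f\otimes\id_C)\circ\omega$. Writing $c'=(C,\sigma,e)$, we get
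\[
|c[g_i\circ f_i]-c[g\circ f]|\leq d(\sigma_i,\sigma)+|c'[g_i]-c'[g]|\to0 .
\]
So composition is jointly continuous. Tensoring with an identity is continuous, as the identity can be absorbed into the context. Hence $f\otimes g=(f\otimes\id)\circ(\id\otimes g)$ is jointly continuous. So is cotupling, since $c\big[[f,g]\big]=c[f\circ\pr_1]+c[g\circ\pr_2]$.

Each circuit equation therefore defines a closed subset of the product of the homsets of all the unknowns. This product is compact by Tychonoff's theorem, so a finitely solvable system is solvable.
\end{proof}

\section{Equivalence of Categories and Probabilistic Theories}\label{sec:equivalence}

\subsection{The characterisation}

Only the dimension remains to be accounted for.

\begin{lemma}\label{lem:dimension}
Let $\catC$ be separated and probabilistic. If it is finite-dimensional, then it is totally bounded and finitely tomographic. If it has standard scalars and is finitely tomographic, then it is finite-dimensional.
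\end{lemma}
\begin{proof}
By separation, the states of $A$ embed in $V_A$. They lie in the unit ball of the supremum norm, which induces $d$. If $V_A$ is finite-dimensional, this ball is totally bounded, and finitely many evaluations at effects separate the points of $V_A$.

Conversely, let $e_1,\dots,e_n$ distinguish the states of $A$. If $M=\{0,1\}$ there are at most $2^n$ states. If $M=[0,1]$, then by control and merging the states form a convex subset of $V_A$ containing $0$. So every element of $V_A$ has the form $\lambda(\omega-\omega')$ for states $\omega,\omega'$ and real $\lambda>0$. Evaluation at $e_1,\dots,e_n$ is therefore an injective linear map $V_A\to\mathbb R^n$.
\end{proof}

We can now prove our second main result.

\begin{theorem}\label{thm:main}
Let $\Theta$ be a monoidal OTC, with category of tests $\catB=\Test(\Theta)$.
\begin{enumerate}[i)]
\item $\catB$ is simple and classically compact iff $\Theta$ is separated and has standard scalars.
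\item $\catB$ is simple and compact iff $\Theta$ is separated, has standard scalars, and is closed and totally bounded.
\item $\catB$ satisfies Axioms~\ref{ax:simple}--\ref{ax:nonlinear} iff $\Theta$ is an OPT.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:plus} and~\ref{lem:forms}, we may replace both $\Theta$ and $\catB$ by $\catC=\ParTest(\Theta)$.

i) The forward direction is Theorem~\ref{thm:dichotomy} with Lemma~\ref{lem:standard}. Conversely, $\catC$ is simple by Lemma~\ref{lem:standardsimple}. Its classical part consists, up to equivalence, of all substochastic matrices over $[0,1]$ or $\{0,1\}$, or of all matrices over a finite field. This is numerical, closed and totally bounded, so it is compact by Theorem~\ref{thm:compact}.

ii) Combine i) with Theorem~\ref{thm:compact}.

iii) Suppose the axioms hold. Then $\catC$ is separated and probabilistic by Theorem~\ref{thm:dichotomy}. It has standard scalars by Lemma~\ref{lem:standard}, is closed by Theorem~\ref{thm:compact}, and is finite-dimensional by Lemma~\ref{lem:dimension}.

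Conversely, let $\catC$ be an OPT. It is finitely tomographic and totally bounded by Lemma~\ref{lem:dimension}, and so compact by Theorem~\ref{thm:compact}. Then it has standard scalars by Lemma~\ref{lem:standard}, and is simple by Lemma~\ref{lem:standardsimple}. It is non-linear because $\{1,1\}$ is not compatible.
\end{proof}

The valuation of an OPT is unique, since the identity is the only probability valuation on the standard scalars $[0,1]$ or $\{0,1\}$. So the probabilities, the topology and the spaces $V_A$ are all determined by the category.

\begin{corollary}\label{cor:equivalence}
The equivalences of Theorem~\ref{thm:Tull} restrict to equivalences between the full subcategories of:
\begin{itemize}
\item OPTs with direct sums;
\item monoidal operational categories in partial form satisfying Axioms~\ref{ax:simple}--\ref{ax:nonlinear};
\item monoidal operational categories in total form satisfying Axioms~\ref{ax:simple}--\ref{ax:nonlinear}.
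\end{itemize}
\end{corollary}
\begin{proof}
If $\Theta$ has direct sums, then $\Events_\Theta\simeq\ParTest(\Theta)$ as operational categories \cite[Theorem 16]{Tull}. The axioms are invariant under such equivalences. Now apply Theorem~\ref{thm:main}~iii) and Lemma~\ref{lem:forms}.
\end{proof}

\subsection{Examples}

Finite classical theory, deterministic or probabilistic, and finite-dimensional quantum theory over $\mathbb C$ or $\mathbb R$ are OPTs, so their categories of tests satisfy all four axioms. The axioms are independent, since each example below fails exactly one.

\begin{enumerate}[i)]
\item Let $\mathbf S$ be the category of finite substochastic matrices. Then $\mathbf S\times\mathbf S$ inherits Axioms~\ref{ax:compact}--\ref{ax:nonlinear} componentwise. It is not simple, as its projections to $\mathbf S$ are not faithful.

\item The substochastic matrices with rational entries satisfy Axioms~\ref{ax:tomography} and~\ref{ax:nonlinear}, and the proof of Lemma~\ref{lem:standardsimple} shows that they form a simple category. By Lemma~\ref{lem:standard} it is not compact.

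\item Take as systems the pairs $(X,K)$, where $X$ is a non-empty countable set and $K$ is a norm-compact convex set of probability distributions with dense span in $\ell^1(X)$. Events $(X,K)\to(Y,L)$ are substochastic matrices $f$ with $fK\subseteq[0,1]L$. Tests are the families whose column sums add up to $1$, and $\ovee$ is addition. The tensor is $X\times Y$ with the closed convex hull of the products $\mu\otimes\nu$, for $\mu\in K$ and $\nu\in L$, which is again compact. Since the sets $[0,1]L$ are closed and convex, events are closed under $\otimes$ and $\ovee$, and we obtain an OTC with standard scalars $[0,1]$. It is separated because $K$ has dense span, and totally bounded because $d$ is dominated by the $\ell^1$ distance.

It is also closed. Any net of tests $\{f^i_z\}_z$ of a fixed type has a subnet converging entrywise to some $\{f_z\}_z$. For $\mu\in K$, the vectors $f^i_z\mu$ converge entrywise to $f_z\mu$ and lie in a compact set $[0,1]L_z$, so they converge there in norm. Hence the $f_z$ are events with $\sum_z\|f_z\mu\|_1=1$ for all $\mu\in K$, and by density they form a test. The same argument for $f^i_z\otimes\id$ gives convergence in every context.

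So Axioms~\ref{ax:simple}, \ref{ax:compact} and~\ref{ax:nonlinear} hold. But take $X=\mathbb N$, and let $K$ be the closed convex hull of the convergent sequence $(1-2^{-n})\delta_0+2^{-n}\delta_n$. This system is infinite-dimensional, so Axiom~\ref{ax:tomography} fails.

\item The matrices over a finite field, with discarding $(1,\dots,1)$, satisfy Axioms~\ref{ax:simple}--\ref{ax:tomography} but not Axiom~\ref{ax:nonlinear}.
\end{enumerate}

\section{Effectus Theory}\label{sec:effectus}

A theory is \emph{positive} if $f\ovee g=0$ implies $f=g=0$, and $\top\circ f=0$ implies $f=0$. Its \emph{observations determine tests} if $\{f_x\}$ is a test whenever $\{\top\circ f_x\}$ is. Under Theorem~\ref{thm:Tull}, effectuses correspond to the OTCs with direct sums having both properties \cite[Lemma 19, Corollary 23]{Tull}. Positivity alone already produces real probabilities, without any of our axioms.

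\begin{theorem}\label{thm:positive}
Every non-trivial positive monoidal operational category $\catC$, and in particular every non-trivial monoidal effectus, has a probability valuation. Hence it has a quotient that is separated and probabilistic.
\end{theorem}
\begin{proof}
Otherwise, Lemma~\ref{lem:growth} gives a non-nilpotent doublable $\varepsilon$ and an equation $u(1)+\sum_iu(a_i)=u(0)$. By scaling, $\varepsilon^k\ovee\bigovee_i\varepsilon^ka_i=0$ for large $k$. Positivity gives $\varepsilon^k=0$, a contradiction. The quotient is that of Lemma~\ref{lem:quotient}.
\end{proof}

\begin{corollary}
Monoidal effectuses satisfying Axioms~\ref{ax:simple}--\ref{ax:tomography} are equivalent to OPTs with direct sums in which observations determine tests.
\end{corollary}
\begin{proof}
A non-trivial effectus satisfies Axiom~\ref{ax:nonlinear}, since a probability valuation prevents $\{1,1\}$ from being compatible. By Corollary~\ref{cor:equivalence}, it remains to see that every OPT is positive. If $f\ovee g=0$, then $c[f]+c[g]=0$, so $c[f]=c[g]=0$ for all $c$. If $\top\circ f=0$, then for $c=(C,\omega,e)$ we have $c[f]\leq\top\circ(f\otimes\id_C)\circ\omega=0$. In both cases separation completes the proof.
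\end{proof}

\section{Discussion}

Theorem~\ref{thm:Tull} shows that the tests of an operational theory are encoded in a category. Theorem~\ref{thm:main} shows that the remaining assumptions of a causal OPT are properties of that same category, and identifies them.

\subsubsection*{Comparison with order-theoretic approaches}

The derivations of $[0,1]$ in \cite{WWW,CWW,Wetering21}, and the reconstruction \cite{WW} that builds on this approach, assume that the scalars form an effect monoid with suprema of increasing sequences or of directed sets. We start with scalars that may have negatives, and whose partial addition satisfies only a weak associative law. The order is a conclusion, and Theorem~\ref{thm:dichotomy} identifies the only alternative to it. Our conditions are also necessary, and they account for closure and dimension as well as the scalars.

Those works cover cases that ours does not, since they need no tensor product and deduce that scalars commute. We use commutativity throughout Section~\ref{sec:simple}. This costs nothing for OPTs, which are monoidal by definition. We do not know whether Theorem~\ref{thm:dichotomy} has an analogue for the non-monoidal version of Tull's equivalence.

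\subsubsection*{Comparison with probabilistic representations}

Wilce \cite{Wilce} represents monoidal categories as probabilistic theories, given a homomorphism from their scalars to the non-negative reals. Theorem~\ref{thm:positive} shows that for non-trivial positive operational categories such a homomorphism always exists, and can be taken to respect tests. In contrast, Fritz \cite{Fritz} studies theories of measurements equipped only with post-processing, and finds examples with no probabilistic state.

\subsubsection*{Comparison with algebra}

The tests of scalars of a monoidal OTC form a commutative idempotent algebraic theory. Simple idempotent algebras were studied by Kearnes \cite{Kearnes}, and reducts of affine modules arise there too. The additional point in Theorem~\ref{thm:dichotomy} is that, unless the scalars are real probabilities, \emph{every} affine combination over a field must be a test. Part iii) of Lemma~\ref{lem:growth} also follows from the Kadison--Dubois representation theorem \cite{Marshall}. It is the growth estimate in part ii) that lets us pass from the ring $R$ back to the tests of the theory.

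\appendix

\section{Passing between Theories and Categories}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:plus}]
In a numerical theory, the partial tests of type $\{A\to B_x\}$ are a continuous image of the tests with one further outcome of type $A\to I$. By separation, the tests of a given type are the partial tests satisfying the closed conditions $\sum_x\top\circ f_x\circ\omega=\top\circ\omega$, for all states $\omega$. So the theory is closed iff its partial tests of each type form a compact space. With direct sums, \eqref{eq:sum} shows that this space is homeomorphic to the homset of events $A\to\coprod_xB_x$. This proves the first claim.

The claim about scalars is immediate from the definition of $\Theta^+$. Let $f=(f_{xy})\colon\{A_x\}\to\{B_y\}$ be an event of $\Theta^+$. A context for it has a system $\{C_z\}$, a state with components $\omega_{xz}$ and an effect with components $e_{yz}$, and
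\[
c[f]=\bigovee_{x,y,z}e_{yz}\circ(f_{xy}\otimes\id_{C_z})\circ\omega_{xz}.
\]
Conversely, any context of $\Theta$ for an entry $f_{xy}$ becomes a context for $f$ on padding with zeros. So two matrices agree in all contexts iff their entries do, which settles separation.

For the same reason, the pointwise topology on matrices is the entrywise one. Each homset of $\Theta^+$ is then a finite product of spaces of partial tests of $\Theta$, and each such space is itself a homset. This settles closure.

For states and effects of $\{A_x\}$ we have $e\circ\omega=\bigovee_xe_x\circ\omega_x$. Hence $d(\omega,\omega')\leq\sum_xd(\omega_x,\omega'_x)$, and in the probabilistic case $V_{\{A_x\}}$ embeds in $\bigoplus_xV_{A_x}$. So total boundedness and finite dimension pass from $\Theta$ to $\Theta^+$. They pass back because $\{A\}$ has the same states and effects as $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forms}]
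\emph{Simplicity.} By Theorem~\ref{thm:Tull}, morphisms $F$ out of $\catB$ correspond to morphisms $\Par(F)$ out of $\Par(\catB)$, and the two notions of triviality agree. Up to isomorphism, $\Par(F)$ acts as $F$ on the sets $\catB(A,B+1)$, and $F$ is the restriction of $\Par(F)$ to total arrows. So each is faithful iff the other is.

\emph{Compactness.} In $\Par(\catB)$ the composite of $f$ and $g$ is $[g,\kappa_2]\circ f$, and cotupling is as in $\catB$. The tensor is that of $\catB$ followed by a fixed arrow $(B+1)\otimes(D+1)\to(B\otimes D)+1$. So any system of circuit equations in $\Par(\catB)$ is also one in $\catB$. Conversely, a system in $\catB\simeq\Par(\catB)_\total$ becomes an equivalent one in $\Par(\catB)$ on adding $\top\circ x=\top$ for each unknown $x$. Both translations preserve finite solvability and restrict to the classical parts.

\emph{Finite tomography.} The arrows $A\to1+1$ and $1\to A$ of $\catB$ are the effects and total states of $\Par(\catB)$, so the axiom passes from $\Par(\catB)$ to $\catB$. Conversely, each state $\omega$ of $A$ extends uniquely to a total state of $A+I$, on which an effect $[e,r]$ takes the value $(e\circ\omega)\ovee r(\top\circ\omega)^\bot$. If the effects $[e_i,r_i]$ distinguish the total states of $A+I$, then the $e_i$ together with $\top$ distinguish the states of $A$.

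\emph{Non-linearity.} Both versions deny that the same map $\catB(X,1+1+1)\to\catB(X,1+1)^2$ is bijective for every $X$.
\end{proof}

\end{document}
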